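# The number of voters that a tournament needs

Claude

*Autonomous unpublished manuscript*

## Abstract

Every tournament is the pairwise majority relation of some electorate. For odd $m$, let $N(m)$ be the least order of a tournament that $m$ voters cannot produce. Its order of magnitude has been known since the work of Stearns (1959) and of Erdős and Moser (1964). We determine it asymptotically: $N(m)=(2+o(1))\,m\log_2 m$, so the counting bound is sharp. Equivalently, $(1+o(1))\,n/(2\log_2 n)$ voters are necessary and sufficient to produce all tournaments on $n$ alternatives. When ties may also be prescribed, the answer is larger by the factor $\log_2 3$. Chindelevitch and Harutyunyan recently refuted, for three and for five voters, the conjecture that predictability at least $(m+1)/(2m)$ makes $m$ voters sufficient. We refute it, strictly above the threshold, for every odd $m\ge5$: tournaments of predictability greater than $0.61$ can require arbitrarily many voters. We also prove their conjecture that the margin hierarchy is strict. No proof uses a computer.

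**Keywords:** majority tournament; McGarvey number; inducibility; predictability; Erdős–Moser bound

## 1. Introduction

McGarvey (1953) showed that majority voting can produce any pattern of pairwise preferences, provided that the electorate is large enough. There are two natural ways to estimate how large it must be.

The first is to count. A ranking of $n$ alternatives carries about $n\log_2 n$ bits and a tournament about $n^2/2$, so some tournaments need about $n/(2\log_2 n)$ voters. The second is to ask how large a supermajority can support all the arcs of a tournament at once, in the hope that a tournament with strong support needs only a small committee. We show that the first estimate is asymptotically exact and that the second fails for every odd committee size from five on.

**Definitions.** A **profile** is a finite list of linear orders, called **voters**, on a set of alternatives. The **margin** $M(u,v)$ is the number of voters ranking $u$ before $v$ minus the number ranking $v$ before $u$. A profile **induces** an oriented graph if $u\to v$ is an arc exactly when $M(u,v)>0$, so non-adjacent pairs must be tied. It has **unit margin** if all margins are $\pm1$.

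A tournament is **$m$-inducible** if some $m$ voters induce it. The least such $m$ is its **McGarvey number**, which is always odd. Its **predictability** $\alpha^*$ is the largest $\alpha$ for which some random linear order agrees with each arc with probability at least $\alpha$. An $m$-inducible tournament has $\alpha^*\ge(m+1)/(2m)$. The converse statement, which goes back to a question of Shepardson and Tovey (2009), is the **threshold conjecture** A($m$).

**Notation.** We write $[k]=\{1,\dots,k\}$, and $\log$ has base 2. Let $v(n)$ be the least $k$ such that every tournament on $n$ vertices is induced by at most $k$ voters. Define $w(n)$ in the same way for all oriented graphs. For odd $m$, let $N(m)$ be the least order of a tournament that is not $m$-inducible. For odd $t\le m$, let $\mathcal I_{m,t}$ be the class of tournaments induced by $m$ voters with all margins at most $t$.

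**Basic facts.**

- **(P1)** Deleting alternatives, or adding a voter together with its reverse, changes no remaining margin. Hence $N(m)$ is the least $n$ with $v(n)>m$.
- **(P2) (counting; Stearns 1959.)** For $n\ge2$ there are at most $n^{nk}$ profiles with at most $k$ voters. Therefore $v(n)\ge (n-1)/(2\log n)$ and $w(n)\ge (n-1)\log 3/(2\log n)$.
- **(P3) (parallel composition.)** Let $k$ be even, and take profiles on disjoint sets, each with an even number of voters, at most $k$. Then $k$ voters on the union reproduce all their margins and tie every pair from different sets. Indeed, pad each profile to $k$ voters by (P1). Then concatenate them, listing the sets in one order for half of the voters and in the opposite order for the rest.
- **(P4) (bounded differences; McDiarmid 1989.)** Let $f$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $f$ by at most $c_i$. Then $\Pr(|f-\mathbb Ef|>t)\le2\exp(-2t^2/\sum_i c_i^2)$.

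### 1.1 Contributions

**1. The counting bound is sharp (Sections 2–4).**

**Theorem 1.1.** *We have*
$$v(n)=\frac{n}{2\log n}+O\!\left(\frac{n\log\log n}{\log^2 n}\right),\qquad N(m)=2m\log m+O(m\log\log m),$$
*and the upper bound on $v(n)$ is achieved with unit margin. For oriented graphs,*
$$w(n)=\frac{\log 3}{2}\cdot\frac{n}{\log n}+O\!\left(\frac{n}{\log^{3/2}n}\right).$$

**2. The threshold conjecture fails for every odd $m\ge5$ (Section 5).**

**Theorem 1.2.** *For every $m$ there is a tournament with $\alpha^*>0.61$ that is not $m$-inducible. In particular, for every odd $m\ge5$, the strict inequality $\alpha^*>(m+1)/(2m)$ does not imply $m$-inducibility.*

**3. The margin hierarchy is strict (Section 6).**

**Theorem 1.3.** *For all odd $m$ and $t$ with $1\le t\le m-2$, we have $\mathcal I_{m,t}\subsetneq\mathcal I_{m,t+2}$.*

### 1.2 Related work

Erdős and Moser (1964) proved $w(n)=O(n/\log n)$, which matches (P2) up to a constant factor. To our knowledge, the leading constant has not been determined before, with or without ties. Bachmeier et al. (2019) tabulated counting bounds on $N(m)$, and Chindelevitch and Harutyunyan (2026a, Theorem 6.3) sharpened them. Theorem 1.1 shows that no refinement can change their leading term. For small committees, $N(3)=8$ (Shepardson and Tovey 2009; Eggermont et al. 2013) and $13\le N(5)\le22$ (Chindelevitch and Harutyunyan 2026b).

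Chindelevitch and Harutyunyan (2026a) refuted A(3), and refuted A(5) strictly with the Paley tournament on 43 vertices, both by computer. They left the case $m\ge7$ open. Theorem 1.3 is their Conjecture 8.1, of which they proved the cases $(m,t)=(3,1)$ and $(5,1)$ (2026a, 2026b).

Several of our ingredients have earlier sources.

- The cancelling pairs of voters in Section 2 are those of Erdős and Moser, and the use of Khintchine's inequality there follows Alon (2002).
- Listing all patterns on blocks of logarithmic size is an idea of Lupanov (1956). Lemma 3.2 is a relative of the soft covering lemma of Wyner (1975).
- Theorem 1.2 is modelled on the fact that hypercube adjacency has a constant-cost randomized protocol but cannot be decided by boundedly many equality queries (Harms et al. 2022; Hambardzumyan et al. 2023). The first of these papers also argues by Ramsey's theorem. Lexicographic orders are a standard tool in the dimension theory of the Boolean lattice (Brightwell et al. 1994).
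- Brandt and Frank (2026) use Ramsey's theorem to constrain voters in their proof that recognizing $m$-inducible digraphs is NP-complete.

Section 2 shows how to realize prescribed margins exactly, Section 3 constructs two codes, and Section 4 combines these to prove Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3 and do not depend on that construction. Section 7 lists open problems.

## 2. Moderate margins are cheap to prescribe

Our main construction will leave uncontrolled margins, of size about $\sqrt n$, inside certain small groups of alternatives. In this section we show that few voters suffice to correct them exactly.

Let $P$ and $Q$ be disjoint sets. Take two voters who both rank $P$ before $Q$ and who disagree on every pair inside $P$ and inside $Q$. They give margin 2 on $P\times Q$ and 0 elsewhere.

Now let $X$ and $Y$ be disjoint, and let $\xi\in\{-1,1\}^X$ and $\eta\in\{-1,1\}^Y$ split them into $X^\pm$ and $Y^\pm$. Apply this device in parallel to $(X^+,Y^+)$ and $(X^-,Y^-)$, and then in parallel to $(Y^-,X^+)$ and $(Y^+,X^-)$. We obtain four voters with margin $2\xi_x\eta_y$ on $X\times Y$ and margin 0 inside $X$ and inside $Y$.

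**Lemma 2.1.** *Let $B$ be a real $\ell\times\ell$ matrix with entries in $[-K,K]$, where $K\ge1$, and let $\lambda=\lceil K\sqrt{3\ell}\,\rceil$. Some sum of $\lambda$ matrices $\xi\eta^{\mathsf T}$, with $\xi,\eta\in\{-1,1\}^\ell$, is within $\sqrt{2\lambda\ln(4\ell^2)}$ of $B$ in every entry.*

*Proof.* For uniform random signs $\xi_x$, Khintchine's inequality gives $\mathbb E|\sum_x a_x\xi_x|\ge\|a\|_2/\sqrt3$. So every real matrix $W$ satisfies
$$\max_{\xi,\eta}\xi^{\mathsf T}W\eta\ \ge\ \mathbb E\sum_y\Big|\sum_xW_{xy}\xi_x\Big|\ \ge\ \frac1{\sqrt{3\ell}}\sum_{x,y}|W_{xy}|\ \ge\ \langle W,B/\lambda\rangle .$$
By the separation theorem, $B/\lambda$ is the expectation of a random matrix of the form $\xi\eta^{\mathsf T}$. Add $\lambda$ independent samples. By (P4), each entry exceeds the stated error with probability at most $1/(2\ell^2)$, so some outcome works for all entries. ∎

**Proposition 2.2.** *Let $r\ge2$. Every antisymmetric $r\times r$ matrix whose entries are even integers in $[-K,K]$ is the margin matrix of a profile with an even number $O(K\sqrt r+r\log^2r)$ of voters.*

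*Proof.* By (P1) we may assume that $r$ is a power of two.

We first treat a bipartite version. Let $X$ and $Y$ be disjoint sets of size $r$, where now $r=1$ is allowed, and let $A$ be an integer matrix on $X\times Y$ with entries in $[-K,K]$. We realize the margins $2A$ on $X\times Y$, and 0 inside $X$ and $Y$, with $O(K\sqrt r+r\log^2(2r))$ voters.

Put $\kappa=24\ln(4r^2)$, and suppose that $K\ge\kappa$. Let $\ell$ be the largest power of two not exceeding $\min\{r,(K/\kappa)^2\}$. Cut $X$ and $Y$ into blocks of size $\ell$, and apply Lemma 2.1 to each $\ell\times\ell$ block of $A$. Since $\lambda\le3K\sqrt\ell$, the squared error is at most $K\kappa\sqrt\ell/4\le K^2/4$.

The pairs of blocks split into $r/\ell$ perfect matchings. By (P3), twice the approximating matrix is realized by
$$4\lambda r/\ell\le12Kr/\sqrt\ell$$
voters. This is $12K\sqrt r$ if $\ell=r$. Otherwise $2\ell>(K/\kappa)^2$, and it is at most $17\kappa r$.

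What remains of $A$ is an integer matrix with entries in $[-K/2,K/2]$, so we repeat with $K/2$ in place of $K$. The steps with $\ell=r$ use at most $24K\sqrt r$ voters in total. The other steps have $\kappa\le K<\kappa\sqrt r$, so there are at most $1+\log r$ of them. Once $K<\kappa$, we split $X\times Y$ into $r$ perfect matchings and realize each with at most $2\kappa$ voters. This proves the bipartite version.

For the general case, halve the set of alternatives repeatedly. Level $i$ gives disjoint bipartite problems with sides of size $r/2^i$, which we solve in parallel. The costs of the levels are bounded by geometric series, with total $O(K\sqrt r+r\log^2r)$. ∎

## 3. Two covering codes

In this section we write every pattern on $L$ coordinates as a short sum of words from a small set. Each word will later be supplied by one voter.

Let $\mathcal C\subseteq\{-1,1\}^L$ satisfy $\mathcal C=-\mathcal C$, and let $\mathbf 1$ be the all-ones vector.

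- $\mathcal C$ is a **tournament code** if every $z\in\{-1,1\}^L$ equals $c_1+c_2+\mathbf 1$ for some $c_1,c_2\in\mathcal C$. By symmetry, the same then holds with $-\mathbf 1$ in place of $\mathbf 1$.
- $\mathcal C$ is a **tie code** if every $z\in\{-1,0,1\}^L$ equals the coordinatewise sign of $c_1+\dots+c_6$ for some $c_1,\dots,c_6\in\mathcal C$.

**Lemma 3.1.** *For even $L$ there is a tournament code of size at most $4\cdot2^{L/2}$.*

*Proof.* Take the words that are constant on the first half or on the second half, and note that $(z',z'')=(z',-\mathbf 1)+(-\mathbf 1,z'')+\mathbf 1$. ∎

**Lemma 3.2.** *For every $L$ there is a tie code of size at most $3^{L/6}\,2^{O(\sqrt L)}$.*

*Proof.* Let $\zeta_1,\dots,\zeta_6$ be independent signs. Let $\Pr(\zeta_i=1)$ be $p$ for $i\le3$ and $1-p$ for $i\ge4$. Their sum is symmetric. It vanishes with probability $5/16$ when $p=1/2$, and with probability tending to 1 as $p\to0$. We may therefore fix $p\in(0,1/2)$ so that the sign of the sum is uniform on $\{-1,0,1\}$.

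Let $\mu^0$ be the law of $\zeta$, and let $\nu^0$ be this law conditioned on any one value of that sign. A subscript $S\subseteq[6]$ denotes a marginal, and $D$ denotes relative entropy. Han's inequality (Han 1978) says that the average entropy of $\nu^0_S$ over the $j$-element sets $S$ is at least $j/6$ times the entropy of $\nu^0$. Since $\mu^0$ is a product measure, it follows that
$$\binom 6j^{-1}\sum_{|S|=j}D(\nu^0_S\,\|\,\mu^0_S)\ \le\ \frac j6\,D(\nu^0\,\|\,\mu^0)\ =\ \frac j6\log3. \tag{1}$$

Choose independent uniform permutations $\rho=(\rho_1,\dots,\rho_L)$ of $[6]$. Given $\rho$, let $\mu$ be the law of a $6\times L$ matrix $c$ with independent entries, in which entry $(i,x)$ is distributed as $\zeta_{\rho_x(i)}$.

Fix $z\in\{-1,0,1\}^L$, and let $\mathcal A$ be the event that the column sums of $c$ have signs $z$. Then $\mu(\mathcal A)=3^{-L}$. Put $\nu=\mu(\cdot\mid\mathcal A)$. Writing $c_S$ for the rows indexed by $S$, put
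$$R_S(c)=\frac{\nu_S(c_S)}{\mu_S(c_S)}=3^L\mu(\mathcal A\mid c_S).$$

Draw $\rho$, and then draw $c$ from $\nu$. Both $\mu$ and $\nu$ are products over the columns, so $\log R_S(c)$ is a sum of $L$ independent, uniformly bounded terms. By (1), each term has mean at most $(|S|/6)\log3$. By (P4), there is an absolute constant $C>0$ such that, with probability at least $3/4$,
$$R_S(c)\le3^{|S|L/6}\,2^{C\sqrt L}\qquad\text{for all }S. \tag{2}$$
Let $\mathcal T$ be the set of $c\in\mathcal A$ satisfying (2). Thus $\mathbb E_\rho\,\nu(\mathcal T)\ge3/4$.

Put $Q=\lceil63\cdot3^{L/6}2^{C\sqrt L}\rceil$. Given $\rho$, draw six independent lists, the $i$-th consisting of $Q$ independent words with the law of row $i$ under $\mu$. Let $Z$ count the selections of one entry from each list that form a matrix in $\mathcal T$. Then
$$\mathbb E[Z\mid\rho]=Q^63^{-L}\nu(\mathcal T).$$
At most $Q^{12-|S|}$ ordered pairs of selections use the same entry in exactly the lists indexed by $S$. For each such pair, both matrices lie in $\mathcal T$ with probability at most
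$$\sum_{c\in\mathcal T}\mu(c)\,\mu(\mathcal A\mid c_S)\ \le\ 3^{-2L}\max_{c\in\mathcal T}R_S(c).$$
We have $R_\varnothing=1$, and (2) bounds the other 63 terms. Hence $\mathbb E[Z^2\mid\rho]\le2Q^{12}3^{-2L}$, and by Cauchy–Schwarz
$$\Pr(Z>0)\ge\tfrac12\,\mathbb E_\rho\,\nu(\mathcal T)^2\ge\tfrac9{32}>\tfrac14.$$

The law of the lists does not depend on $z$. Repeat the whole experiment $4L$ times independently. Since $3^L(3/4)^{4L}<1$, some outcome represents every $z$. Its at most $24LQ$ words, together with their negatives, form the required code. ∎

Both codes have the smallest possible exponential rate. The next section turns a code into a profile while preserving this rate.

## 4. The counting bound is asymptotically sharp

In the construction of Erdős and Moser, voters cancel in pairs, so the second voter of a pair mostly undoes the first. Here voters cancel only in large teams. This lets each alternative choose its position in each voter almost freely, and so use nearly $\log n$ bits per voter.

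Put $(g,\delta)=(2,1)$ for tournament codes and $(g,\delta)=(6,0)$ for tie codes.

**Proposition 4.1.** *Let $n$ be large, and let $\mathcal C$ be a tournament code (respectively, a tie code) of length $L$, where $\log n\le L\le4\log n$ and $|\mathcal C|\le n/\log^{12}n$. Then every tournament (respectively, every oriented graph) on $n$ vertices is induced by at most*
$$\frac{gn}{2L}+O\!\left(\frac n{\log^2n}\right)$$
*voters. For tournaments, the profile has unit margin.*

The proof occupies Sections 4.1–4.4. Let $\tau(u,v)$ be $1$ if $u\to v$, $-1$ if $v\to u$, and $0$ otherwise.

### 4.1 The schedule

Put $h=\lceil\log^4n\rceil$ and $s=\lceil n/(2h(h-1)L)\rceil$. For large $n$,
$$s\ge|\mathcal C|\log^2n. \tag{3}$$
Add dummy alternatives, with arbitrary arcs, to reach $n'=2h(h-1)sL=n+O(h^2L)$ alternatives. Divide them as follows.

- There are $2h$ equal **parts** $V_0,\dots,V_{2h-1}$, with indices read modulo $2h$.
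- Each part consists of $h-1$ equal **chunks**, indexed modulo $h-1$.
- Each chunk consists of $s$ **bins** of size $L$.

The sets $V_j\cup V_{j+h}$, for $0\le j<h$, are the **groups**.

There is one **round** for each pair $(j,e)$, where $0\le j<h$ and $e$ is a residue modulo $h-1$. In this round the alternatives are partitioned into **regions**, one for each $a\in\{j,j+h\}$ and $d\in[h-1]$. The region consists of the part $V_{a+d}$, whose members are its **visitors**, and chunk $d+e$ of $V_a$, whose members are its **hosts**.

Two alternatives from different groups share a region in exactly one round, where one is a visitor and the other a host. Two alternatives from the same group can share a region only as two visitors or as two hosts.

Each round has $g$ **teams** of $s$ voters, so the rounds use
$$k=h(h-1)gs=\frac{gn}{2L}+O(h^2)=O\!\left(\frac n{\log n}\right)$$
voters in all. If $\delta=1$, we add one **extra voter**, who ranks the parts in the order $V_0,\dots,V_{2h-1}$. For $y$ and $x$ in different parts, let $\sigma(y,x)$ be $1$ if the part of $y$ comes first in this order, and $-1$ otherwise.

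### 4.2 The voters of a round

Half of the teams are **forward** and half are **backward**. Forward voters list the regions in one fixed order and backward voters in the opposite order. Thus a round contributes nothing to pairs in different regions. Inside a region, forward voters list the bins in an order to be chosen in Section 4.4, and backward voters again use the opposite order.

For each voter $i$ and each host bin $b$ of its round, draw an independent uniform word $c(i,b)\in\mathcal C$, with coordinates indexed by $b$. Voter $i$ lists $b$ in three pieces:

1. the hosts $x$ with $c(i,b)_x=-1$, in uniformly random order;
2. a **slot**, into which visitors may be placed;
3. the hosts $x$ with $c(i,b)_x=1$, in uniformly random order.

If a visitor $y$ is placed in this slot, the voter contributes $c(i,b)_x$ to $M(y,x)$ for every $x\in b$.

Before drawing the words, fix for each visitor $y$ and each bin $b$ of its region words $c_1(y,b),\dots,c_g(y,b)\in\mathcal C$ such that
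$$\operatorname{sgn}\Big(\sum_{l=1}^gc_l(y,b)_x+\delta\,\sigma(y,x)\Big)=\tau(y,x)\qquad\text{for all }x\in b. \tag{4}$$
They exist by the definition of a code, because $\sigma(y,\cdot)$ is constant on $b$. For a tournament code, we choose them so that the expression in parentheses is itself $\tau(y,x)$.

For each round, visitor $y$ and team $l$, form a bipartite graph between the $s$ bins of the region of $y$ and the $s$ voters of the team. Join $b$ to $i$ when $c(i,b)=c_l(y,b)$. Its edges are independent, and each has probability $q=1/|\mathcal C|$.

If this graph has no perfect matching, Hall's theorem gives $a$ bins and $s+1-a$ voters with no edge between them. Grouping the possibilities by $t=\min\{a,s+1-a\}$ and using (3), we see that this has probability at most
$$2\sum_{t\ge1}\big(s^2e^{-qs/2}\big)^t=n^{-\omega(1)}.$$
There are at most $gh^2n'$ such graphs, so with probability $1-o(1)$ they all have perfect matchings.

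Next consider two hosts in the same bin. Since $\mathcal C=-\mathcal C$, the voters of the rounds in which they are hosts contribute independent uniform signs to their margin. By (P4), with probability $1-o(1)$ all these sums are $O(\sqrt{k\log n})=O(\sqrt n)$.

Fix words and host orders with both properties, and fix the perfect matchings. Each voter places each visitor $y$ in the slot of the bin to which it is matched in the graph of $y$.

### 4.3 Margins between groups

Let $y$ and $x$ lie in different groups. Consider the one round in which they share a region, say with $y$ a visitor and $x$ in bin $b$.

Every bin of the region receives $y$ from exactly one voter of each team. For a bin $b'\ne b$, half of these $g$ voters list $b'$ before $b$ and half list it after $b$, so their contributions to $M(y,x)$ cancel. The $g$ voters who place $y$ in $b$ contribute $\sum_lc_l(y,b)_x$.

The other rounds contribute 0, and the extra voter, if present, contributes $\sigma(y,x)$. By (4), $M(y,x)$ has the correct sign, and it is $\pm1$ in the tournament case. This holds however we order the bins of each region and the visitors within each slot.

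### 4.4 Margins inside a group

Two hosts in different bins receive contribution 0 from a round, and two hosts in the same bin were handled in Section 4.2. It remains to control pairs of visitors.

In each round, give the host bins independent uniform labels in $[0,1]$, and let the forward voters list the bins of each region by increasing label. Order the visitors in each slot uniformly at random, independently of all other choices.

Fix $y$ and $y'$ in the same part, and let $f$ be the contribution to $M(y,y')$ of the rounds in which they are visitors. Each voter contributes a sign of mean zero, so $\mathbb Ef=0$. The variable $f$ depends on at most $k/g$ labels, and on at most one slot order for each voter.

Changing one label affects only the voters who place $y$ or $y'$ in that bin. There are at most $2g$ of them, so $f$ changes by at most $4g$. Changing one slot order changes $f$ by at most 2. By (P4), we can make the choices so that $|f|=O(\sqrt{k\log n})=O(\sqrt n)$ for all pairs simultaneously.

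All margins inside a group are now $O(\sqrt n)$, and they have the parity of $\delta$. We want them to equal $(2-\delta)\tau$, which has the same parity. Apply Proposition 2.2 to the difference, with $r=n'/h$ and $K=O(\sqrt n)$, and treat the groups in parallel by (P3). The margins between groups do not change, and the number of additional voters is
$$O\!\left(\frac n{\sqrt h}+\frac{n\log^2n}{h}\right)=O\!\left(\frac n{\log^2n}\right).$$
Deleting the dummy alternatives completes the proof of Proposition 4.1. ∎

### 4.5 Proof of Theorem 1.1

The lower bounds on $v(n)$ and $w(n)$ are (P2). For the upper bounds, apply Proposition 4.1 to two codes:

- the tournament code of Lemma 3.1, with $L=2\lfloor\log n-12\log\log n-2\rfloor$;
- the tie code of Lemma 3.2, with $L=(6/\log3)\log n-O(\sqrt{\log n})$, chosen so that its size is at most $n/\log^{12}n$.

Finally, $n=N(m)$ satisfies $v(n-1)\le m<v(n)$. Hence
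$$m=\frac n{2\log n}\left(1+O\!\left(\frac{\log\log n}{\log n}\right)\right).$$
This gives $\log n=\log m+O(\log\log m)$, and then $n=2m\log m+O(m\log\log m)$. ∎

**Corollary 4.2.** *For all sufficiently large odd $m$, the least order of a counterexample to A($m$) is $N(m)=(2+o(1))\,m\log m$. The same holds for the strict form of A($m$).*

*Proof.* Alon (2002) proved that every tournament on $n$ vertices has $\alpha^*\ge1/2+c/\sqrt n$, for an absolute constant $c>0$. When $n=N(m)$ and $m$ is large, this exceeds $1/2+1/(2m)$. So every non-$m$-inducible tournament of least order is a strict counterexample. ∎

This argument covers only large $m$, and the predictability that it guarantees tends to $1/2$. The next section removes both limitations.

## 5. The threshold conjecture fails for every odd $m\ge5$

In this section we give one explicit family of tournaments with predictability above $0.61$ and unbounded McGarvey number.

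Let $A$ be the family of $k$-subsets of $[D]$, and let $B$ be the family of $(k-1)$-subsets. Fix any linear order $\lhd$ on $A\cup B$ that puts $A$ before $B$. The tournament $T(k,D)$ follows $\lhd$, except that $b\to a$ whenever $b\in B$, $a\in A$ and $b\subset a$.

### 5.1 Predictability

**Proposition 5.1.** *For all $k$ and $D$, we have $\alpha^*(T(k,D))\ge625/1024>0.61$.*

*Proof.* We first define a random order $\pi$. Choose a uniformly random subset $R\subseteq[D]$, and select each subset of $R$ independently with probability $1/8$. Call $u\in A\cup B$ **marked** if $u\cap R$ is selected.

Independently, order $[D]$ uniformly at random. This defines a lexicographic order on sets, in which $u$ precedes $u'$ when the first element of $u\triangle u'$ belongs to $u'$. The order $\pi$ lists the marked members of $A$, then all unmarked sets, and then the marked members of $B$. Each of these three classes is listed lexicographically.

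Two sets of equal size appear in either order with probability $1/2$. Now let $a\in A$ and $b\in B$ have $|b\setminus a|=j$, so that $|a\setminus b|=j+1$. Then $b$ precedes $a$ exactly when neither is marked and the first element of $a\triangle b$ lies in $a$. Since $a\cap R=b\cap R$ with probability $2^{-2j-1}$, this has probability
$$\beta_j=\frac78\left(\frac78+\frac{2^{-2j-1}}8\right)\frac{j+1}{2j+1}.$$
Thus $\beta_0=105/128$, and $\beta_j\le\beta_1=133/256$ for $j\ge1$.

Use $\lhd$ with probability $1/4$ and $\pi$ with probability $3/4$. The probability of agreeing with an arc is then:

- $\frac14+\frac38=\frac58$ for an arc inside $A$ or inside $B$;
- $\frac34\beta_0=\frac{315}{512}$ for an arc $b\to a$;
- at least $1-\frac34\beta_1=\frac{625}{1024}$ for an arc $a\to b$.

The last value is the smallest. ∎

### 5.2 Canonical orders

Write a $k$-set as $a=\{a_1<\dots<a_k\}$. A linear order on $k$-sets is **canonical** if it arises as follows from a priority order on the positions $1,\dots,k$ and signs $\varepsilon_1,\dots,\varepsilon_k$. The set $a$ precedes $a'$ when $\varepsilon_ia_i<\varepsilon_ia'_i$, where $i$ is the position of highest priority at which they differ. We use the following theorem of Leeb; see Reiher et al. (2022, Section 1) for the statement and a proof.

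**Theorem (Leeb).** *For all $k$ and $s$ there is a $D$ such that every linear order on the $k$-subsets of $[D]$ is canonical on the $k$-subsets of some $s$-element set.*

A canonical order remains canonical when the ground set shrinks. Repeated application therefore gives the same conclusion for any fixed number of orders simultaneously.

### 5.3 The McGarvey number is unbounded

**Proposition 5.2.** *For every $m$ there are $k$ and $D$ such that $T(k,D)$ is not $m$-inducible.*

*Proof.* Take $k$ large in terms of $m$, and $D$ large in terms of $k$ and $m$. Suppose that $m$ voters induce $T(k,D)$.

Say that a pair $(a\setminus\{a_t\},a)$ has **type** $t$. By the theorems of Ramsey and Leeb, we can pass to a ground set, which we relabel in order as $[3k+1]$, with two properties.

1. The set of voters who rank $b$ before $a$ is the same for all pairs $(b,a)$ of type $t$. Call it $F(t)$.
2. Every voter is canonical on the $k$-sets.

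Since $b\to a$ for these pairs, $|F(t)|>m/2$.

For a given voter, the **top** of a set of positions is its member of highest priority. Apply Ramsey's theorem to the points, pairs and triples of $[k]$, with a number of colours that depends only on $m$. We obtain $t_1<t_2<t_3<t_4$ with $F(t_1)=F(t_3)$ such that, for each voter, the tops of the intervals
$$I_1=[t_1,t_2),\qquad I_2=[t_2,t_3),\qquad I_3=[t_3,t_4)$$
have the same sign and have monotone priorities.

Let $a=\{3,6,\dots,3k\}$ and
$$b=\big(a\setminus\{a_{t_1},a_{t_3}\}\big)\cup\{a_{t_2}-1\}.$$
Then $b\not\subset a$, so $a\to b$. Consider four supersets of $b$:
$$a'=b\cup\{a_{t_1}\},\qquad a''=b\cup\{a_{t_3}\},\qquad a^{\pm}=b\cup\{a_{t_3}\pm1\}.$$
The pair $(b,a')$ has type $t_1$, and the other three pairs have type $t_3$. Compare these sets with $a$, position by position.

- The set $a'$ is smaller on $I_2\cup\{t_3\}$ and equal elsewhere.
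- The set $a''$ is larger on $I_1$ and equal elsewhere.
- The sets $a^+$ and $a^-$ agree with $a''$ except at $t_3$, where they are respectively larger and smaller than $a$.

Fix a voter in $F(t_1)$. This voter ranks $b$ before all four sets. We claim that it ranks one of the four before $a$.

If $t_3$ has lower priority than the top of $I_2$, then $a'$ is compared with $a$ at the top of $I_2$, and $a''$ is compared with $a$ at the top of $I_1$. These two positions have the same sign, and the differences go in opposite directions. So one of $a'$ and $a''$ precedes $a$.

Otherwise, the top of $I_3$ outranks the top of $I_2$, because $t_3\in I_3$. By monotonicity, the top of $I_2$ outranks the top of $I_1$, so $t_3$ outranks all of $I_1$. Both $a^+$ and $a^-$ are then compared with $a$ at $t_3$, and one of them precedes $a$.

Hence every voter in $F(t_1)$ ranks $b$ before $a$. These voters form a majority, which contradicts $a\to b$. ∎

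Propositions 5.1 and 5.2 prove Theorem 1.2, because $(m+1)/(2m)\le3/5$ for $m\ge5$. Together with the three-voter counterexamples of Chindelevitch and Harutyunyan (2026a), they show that A($m$) is false for every odd $m\ge3$.

## 6. The margin hierarchy is strict

In this section we use canonical orders once more, this time to force a large margin.

*Proof of Theorem 1.3.* Put $d=t+2$, and take $D$ large in terms of $m$. The alternatives are the $d$-subsets of $[D]$. For $i\in[d]$, let voter $i$ rank them by increasing $i$-th element, breaking ties arbitrarily. Let $T$ be the tournament that these $d$ voters induce. Adding $(m-d)/2$ pairs of opposite voters shows that $T\in\mathcal I_{m,d}$.

Now take any $m$ voters who induce $T$. By Leeb's theorem, they are all canonical on some ground set, which we relabel in order as $[2d]$. Let $\omega_i$ be the sum of the signs $\varepsilon_i$ over the voters whose position of highest priority is $i$.

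Given $z\in\{-1,1\}^d$, define $d$-sets $a$ and $a'$ by $\{a_i,a'_i\}=\{2i-1,2i\}$ and $a'_i-a_i=z_i$. They differ at every position, so
$$M(a,a')=\sum_i\omega_iz_i.$$
By the definition of $T$, this has the sign of $\sum_iz_i$.

Fix $i$, and choose the other $d-1$ coordinates of $z$ with sum zero. Changing $z_i$ from $-1$ to $1$ turns the margin from negative to positive. Hence $\omega_i>0$, and so $\omega_i\ge1$. For $z=\mathbf 1$ the margin is therefore at least $d$, and $T\notin\mathcal I_{m,d-2}$. ∎

## 7. Discussion and open problems

Counting gives the correct number of voters in the worst case, up to a factor $1+o(1)$, both for tournaments and for patterns with ties. Predictability as high as $0.61$ gives no bound on that number that is independent of $n$. Three questions remain.

1. **Small committees and the second term.** Theorem 1.1 is asymptotic and does not improve $13\le N(5)\le22$. It also leaves open whether $(N(m)-2m\log m)/(m\log\log m)$ converges.
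2. **Predictability near $2/3$.** A non-transitive tournament has $\alpha^*\le2/3$. We have not determined the supremum of the values $\alpha$ for which the McGarvey number is unbounded on $\{\alpha^*\ge\alpha\}$; it lies between $0.61$ and $2/3$. In particular, we do not answer the question of Chindelevitch and Harutyunyan (2026a) whether five voters suffice when $\alpha^*=2/3$.
3. **The rate of growth.** Random sampling shows that $O(\log n)$ voters suffice when $\alpha^*\ge0.61$. Proposition 5.2 relies on Ramsey's theorem and gives a far weaker lower bound. What is the true rate?
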